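# A SHORT PROOF OF THE CLT FOR REGULARIZED SAMPLE COVARIANCE MATRICES

Claude

*Autonomous unpublished manuscript*

We give a short proof, under the original hypotheses, of the central limit theorem of Anderson and Zeitouni for traces of powers of a *banded* sample covariance matrix. Up to a negligible error, each trace is a sum of i.i.d. random variables. The one estimate needed follows from the fact that deleting an edge of a circuit leaves a graph connected. The argument also gives the law of large numbers, and it extends the central limit theorem to data centered at the sample mean, a case that Anderson and Zeitouni left open.

*AMS subject classifications.* Primary 62H12; secondary 60B20, 60F05.
*Key words and phrases.* Random matrices, banding, Hoeffding projection, cumulants.

**1. Introduction.** This paper concerns the eigenvalues of the *banded* covariance estimator studied by Bickel and Levina [4]. One observes $n$ independent stretches of length $p$ of a stationary sequence, forms the sample covariance matrix, and keeps only the entries within distance $b$ of the diagonal. Call the result $Y$. Anderson and Zeitouni [2] proved that when $b/n\to0$, the traces of powers of $Y$ have jointly Gaussian fluctuations on the scale $\sqrt{p/n}$. The data need not be Gaussian, and $p$ may be arbitrarily large compared with $n$. (For the limiting spectrum when $b$ is comparable to $n$, see [7].)

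The proof in [2], the only one we know of, bounds the joint cumulants of all orders of these traces. It rests on an inequality for triples of set partitions, proved with the "edge-bounding tables" of [1]. The limiting covariance is then found by classifying the extremal partitions.

We show instead that, with $M=\mathbf EY$,

$$\operatorname{Var}\big(\operatorname{trace}Y^k-k\operatorname{trace}M^{k-1}Y\big)=O(pb/n^2)=o(p/n).$$

Since $\operatorname{trace}M^{k-1}Y$ is an average of i.i.d. quadratic forms, this explains both the Gaussian limit and its covariance. The only cumulants we have to bound are those in which a single observation enters every argument. For these, a few lines of graph theory replace the partition inequality, and no classification is needed.

The reduction is Hoeffding's projection method [6], applied to a statistic of von Mises type [10]. For unbanded Gaussian sample covariances, trace functionals are split into a linear term and a remainder in [8]. From [2] we keep the expansion in cumulants, the idea of summing indices along a spanning tree, and the way of passing to the limit in Section 5. Our contribution is the use of the projection in this problem, together with the edge deletion argument that justifies it. We assume only the basic properties of cumulants and the method of moments.

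**2. The model and the main results.** The bandwidth $b>0$ and the integer sample size $n$ are functions of the dimension $p$. Let $\{Z_j\}_{j\in\mathbb Z}$ be a real stationary sequence, and let $\mathbf C$ denote the joint cumulant (see Section 3). The hypotheses are those of [2].

ASSUMPTION 2.1. We have $b\le p$, and the limits $b\to\infty$, $n\to\infty$, $b/n\to0$ hold as $p\to\infty$.

ASSUMPTION 2.2. The variable $Z_0$ has mean zero and moments of all orders, and for each $m\ge2$,

$$\Gamma_m:=\sum_{j_2,\dots,j_m\in\mathbb Z}|\mathbf C(Z_0,Z_{j_2},\dots,Z_{j_m})|<\infty.$$

We take $p$ so large that $1\le b\le n$, and write $[m]=\{1,\dots,m\}$. Constants implied by $O(\cdot)$ depend only on the law of $\{Z_j\}$ and on the number of matrix factors involved.

2.1. *Random matrices.* Let $Z^{(1)},Z^{(2)},\dots$ be independent copies of $\{Z_j\}$. Put $B(i,j)=1$ if $|i-j|\le b$, and $B(i,j)=0$ otherwise. Define $p$-by-$p$ matrices

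$$A_a(i,j)=B(i,j)Z^{(a)}_iZ^{(a)}_j\quad(a\ge1),\qquad Y=\frac1n\sum_{a=1}^nA_a,\qquad M=\mathbf EA_1.$$

2.2. *The limiting quantities.* Let $R(j)=\operatorname{Cov}(Z_0,Z_j)$. Let $R^{(m)}$ be the $m$-fold convolution of this even summable sequence, with $R^{(0)}_i=\delta_{i0}$. Put

$$Q_{ij}=\sum_{m\in\mathbb Z}\mathbf C(Z_i,Z_0,Z_{j+m},Z_m),\qquad
\sigma_{k\ell}=2R_0^{(k+\ell)}+\sum_{i,j\in\mathbb Z}R_i^{(k-1)}Q_{ij}R_j^{(\ell-1)}.$$

Let $\nu_Z$ be the law of $\sum_jR(j)e^{2\pi\mathrm ij\theta}$ for $\theta$ uniform on $[0,1]$. It has compact support, and its $k$th moment is $R_0^{(k)}$.

We prove both theorems of [2]. The second is the main one.

THEOREM 2.3 (Law of large numbers). *Under Assumptions 2.1 and 2.2, the empirical measure of the eigenvalues of $Y$ tends weakly to $\nu_Z$, in probability.*

THEOREM 2.4 (Central limit theorem). *Under Assumptions 2.1 and 2.2, as $p\to\infty$,*

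$$\Big\{\sqrt{n/p}\,\big(\operatorname{trace}Y^k-\mathbf E\operatorname{trace}Y^k\big)\Big\}_{k\ge1}\longrightarrow\{G_k\}_{k\ge1}$$

*in distribution, where $\{G_k\}$ is a centered Gaussian process with $\mathbf EG_kG_\ell=k\ell\,\sigma_{k\ell}$.*

2.3. *Structure of the paper.* Section 3 recalls the facts about cumulants that we use. Section 4 contains the basic estimate, and Section 5 identifies the limits. Theorem 2.3 is proved in Section 6, and Theorem 2.4 in Section 7; these two sections are independent of each other. The centered case is treated in Section 8.

**3. Joint cumulants.** Let $\{V_e\}_{e\in S}$ be a finite family of random variables with moments of all orders, and let $\operatorname{Part}(S)$ be the set of partitions of $S$. Joint cumulants are determined recursively by

$$\mathbf E\prod_{e\in S}V_e=\sum_{\Pi\in\operatorname{Part}(S)}\ \prod_{P\in\Pi}\mathbf C\{V_e\}_{e\in P}.\tag{1}$$

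They are symmetric and multilinear, and they vanish when the arguments split into two nonempty independent families. The first two are the mean and the covariance, and for Gaussian vectors all the others vanish. See [5], Section 2.3.

Suppose that $S$ is the disjoint union of nonempty sets $S_1,\dots,S_r$. A partition $\Pi$ of $S$ defines a graph on $[r]$, in which $i$ and $j$ are adjacent if some part meets both $S_i$ and $S_j$. Call $\Pi$ *connecting* if this graph is connected.

LEMMA 3.1 (Leonov and Shiryaev [9]). *We have*

$$\mathbf C\Big(\prod_{e\in S_1}V_e,\dots,\prod_{e\in S_r}V_e\Big)=\sum_{\Pi\text{ connecting}}\ \prod_{P\in\Pi}\mathbf C\{V_e\}_{e\in P}.$$

PROOF. For nonempty $I\subset[r]$, let $c_I$ be the right-hand side formed from the sets $S_i$, $i\in I$. Sorting the partitions in (1) by the components of their graphs gives

$$\mathbf E\prod_{i\in I}\prod_{e\in S_i}V_e=\sum_{\pi\in\operatorname{Part}(I)}\ \prod_{J\in\pi}c_J.$$

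This is the recursion that determines the cumulants of the products. □

**4. A combinatorial estimate.** A *word* is a finite sequence $w=w_1\cdots w_k$ of positive integers, its *letters*. Put $T_w=\operatorname{trace}A_{w_1}\cdots A_{w_k}$, so that

$$\operatorname{trace}Y^k=n^{-k}\sum_{w\in[n]^k}T_w.\tag{2}$$

There are $O(n^s)$ words, or pairs of words, of given length that use exactly $s$ distinct letters from $[n]$. Each repetition of a letter thus costs a factor $n$. The next result says that it gains at most a factor $b$.

PROPOSITION 4.1. *Let the words $w^1,\dots,w^r$, $r\ge1$, have total length $K$ and use $s$ distinct letters in all. If some letter occurs in every one of them, then*

$$\mathbf C(T_{w^1},\dots,T_{w^r})=O\big(p\,b^{K-r-s+1}\big).$$

PROOF. *Step 1: Expansion.* Draw a word $w$ of length $k$ as a polygon whose $k$ sides carry the letters $w_1,\dots,w_k$. (For $k=1$ this is a loop.) Each side has two *ends*, and an end $e$ lies at a corner $v(e)$. Give each corner $v$ an index $j_v\in[p]$. Then $T_w$ is the sum, over these indices, of a product with a factor $B(j_u,j_v)$ for each side $uv$ and a factor $Z^{(a)}_{j_{v(e)}}$ for each end $e$, where $a$ is the letter on the side of $e$.

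Draw the $r$ polygons disjointly. By Lemma 3.1, the cumulant is a sum of terms

$$\sum_{\{j_v\}}\ \prod_{\text{sides }uv}B(j_u,j_v)\ \prod_{P\in\Pi}\mathbf C\{Z_{j_{v(e)}}\}_{e\in P}.\tag{3}$$

Here $\Pi$ runs over the partitions of the $2K$ ends that connect the polygons and in which *every part consists of at least two ends, all with the same letter*. The other partitions contribute zero, because the $Z^{(a)}$ are centered and independent. It suffices to bound (3) for a fixed $\Pi$.

*Step 2: Deleting sides.* For each part of $\Pi$, glue together the corners at which its ends lie. This produces a connected graph, with loops and multiple edges allowed, whose edges are the $K$ sides. Deleting an edge of a *circuit* (a closed walk with no repeated edge) preserves connectedness, and we have two kinds of circuit.

- Each polygon is a circuit.
- The sides carrying any given letter contain a circuit. Indeed, each of their ends shares its vertex with another of their ends, so they form a graph with all degrees at least 2.

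Let $a$ be a letter common to all the words. From each polygon, delete one side with letter $a$. The circuits of the other $s-1$ letters are untouched and have no edges in common, so we may next delete one side from each of them. The graph is still connected, and $K-r-s+1$ sides remain.

*Step 3: Summation.* Take absolute values in (3), and bound the factors $B$ of the deleted sides by 1. Choose a root corner. By connectedness, the remaining factors (sides and cumulants) can be listed so that each involves the root or a corner of an earlier factor. Call its other corners, those that are neither the root nor in an earlier factor, *new*.

Going backward through the list, sum each factor over the indices of its new corners. At least one of its indices is held fixed. Hence the result is at most $2b+1$ for a side and, by stationarity and symmetry, at most $\Gamma_{\#P}$ for a part $P$. Finally, the index of the root takes $p$ values. So (3) is at most $p(2b+1)^{K-r-s+1}\prod_{P\in\Pi}\Gamma_{\#P}$ in absolute value. □

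The proposition also applies to products containing $M$. In a joint cumulant of traces of products, any one occurrence of $M$ may be replaced by $A_c$, where $c$ is a *fresh letter*, one that occurs nowhere else. Indeed, by linearity and independence, this does not change the expected product of any subfamily of the traces.

In particular, put

$$U_{k,a}=\operatorname{trace}M^{k-1}A_a.$$

Inside a cumulant, $U_{k,a}$ may be treated as $T_w$, where $w$ consists of $a$ and $k-1$ fresh letters. The case $s=K-r+1$ of Proposition 4.1 then gives

$$\mathbf C(U_{k_1,1},\dots,U_{k_r,1})=O(p).\tag{4}$$

**5. Limit calculations.** The second limit below is a form of Bartlett's formula [3] for sample autocovariances.

PROPOSITION 5.1. *As $p\to\infty$,*

$$p^{-1}\operatorname{trace}M^k\to R_0^{(k)},\qquad p^{-1}\operatorname{Cov}(U_{k,1},U_{\ell,1})\to\sigma_{k\ell}.$$

PROOF. Both quantities have the form $p^{-1}\sum\beta\phi$, where all indices run over $[p]$, $\beta$ is a product of factors $B$, and $\phi$ is, respectively,

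$$R(x_k-x_1)\prod_{t<k}R(x_t-x_{t+1})$$

or

$$\operatorname{Cov}(Z_{x_1}Z_{x_k},Z_{y_1}Z_{y_\ell})\prod_{t<k}R(x_t-x_{t+1})\prod_{t<\ell}R(y_t-y_{t+1}).$$

Neither $\beta$ nor $\phi$ changes when all indices are shifted by the same integer. A fixed tuple of integers has at most $p$ shifts with all entries in $[p]$, and their number divided by $p$ tends to 1. It also has $\beta=1$ once $b$ is large. By dominated convergence, the limit is the sum of $\phi$ over all integer tuples with $x_k=0$, provided that this sum converges absolutely.

In the first case it does, and the sum is $R_0^{(k)}$. In the second, write $x_1=i$, $y_\ell=m$, $y_1=j+m$. By (1),

$$\operatorname{Cov}(Z_iZ_0,Z_{j+m}Z_m)=R(j+m-i)R(m)+R(m-i)R(j+m)+\mathbf C(Z_i,Z_0,Z_{j+m},Z_m).$$

The sum of $|\phi|$ is therefore at most $\Gamma_2^{k+\ell-2}(2\Gamma_2^2+\Gamma_4)$. Since $R$ is even, the sum of $\phi$ is

$$\sum_{i,j}R_i^{(k-1)}\big(R^{(2)}_{i-j}+R^{(2)}_{i+j}+Q_{ij}\big)R_j^{(\ell-1)}=\sigma_{k\ell}.\qquad\square$$

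**6. Proof of the law of large numbers.** A proportion tending to 1 of the words in (2) have $k$ distinct letters, and for them $\mathbf ET_w=\operatorname{trace}M^k$. By Proposition 4.1 with $r=1$, the words with $s<k$ distinct letters contribute $O(p(b/n)^{k-s})=o(p)$ to $\mathbf E\operatorname{trace}Y^k$. Words with no common letter give independent traces, so the case $r=2$ yields

$$\operatorname{Var}\operatorname{trace}Y^k=\sum_{s=1}^{2k-1}O\big(n^{s-2k}p\,b^{2k-s-1}\big)=O(p/n).$$

By Proposition 5.1, $p^{-1}\operatorname{trace}Y^k\to R_0^{(k)}$ in probability for each $k$. Every subsequence thus has a further subsequence along which all these moments converge almost surely. Since $\nu_Z$ is determined by its moments, Theorem 2.3 follows. □

**7. Proof of the central limit theorem.** We first prove the linear approximation announced in the Introduction.

PROPOSITION 7.1. *For each $k\ge1$,*

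$$\operatorname{Var}\Big(\operatorname{trace}Y^k-\frac kn\sum_{a=1}^nU_{k,a}\Big)=O(pb/n^2).$$

PROOF. Put $H_w=T_w-\sum_{t=1}^kU_{k,w_t}$. By (2), the variance equals

$$n^{-2k}\sum_{w,w'\in[n]^k}\operatorname{Cov}(H_w,H_{w'}).$$

Only pairs with a common letter contribute. Let $s\le2k-1$ be the number of distinct letters in such a pair.

If $s=2k-1$, then one letter $a$ occurs once in each word, and there is no other repetition. Given $Z^{(a)}$, the variables $H_w$ and $H_{w'}$ are independent. Moreover, by cyclicity of the trace,

$$\mathbf E(H_w\mid Z^{(a)})=U_{k,a}-U_{k,a}-(k-1)\operatorname{trace}M^k,$$

which is constant. Hence the covariance is zero.

If $s\le2k-2$, expand $\operatorname{Cov}(H_w,H_{w'})$ into $(k+1)^2$ covariances. Treat $U_{k,w_t}$ as the trace of the word obtained from $w$ by putting fresh letters in all positions but the $t$th, and do likewise for $w'$. Putting a fresh letter in a position never lowers the number of distinct letters. So each covariance either vanishes by independence or is $O(pb^{2k-s-1})$ by Proposition 4.1. The total is

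$$\sum_{s=1}^{2k-2}O\big(n^{s-2k}p\,b^{2k-s-1}\big)=\frac pn\sum_{s=1}^{2k-2}O\big((b/n)^{2k-s-1}\big)=O(pb/n^2).\qquad\square\tag{5}$$

PROOF OF THEOREM 2.4. By Proposition 7.1, the $k$th variable in the theorem differs from

$$W_k=\frac{k}{\sqrt{np}}\sum_{a=1}^n(U_{k,a}-\mathbf EU_{k,a})$$

by a centered variable of variance $O(b/n)\to0$. The $W_k$ are centered sums over i.i.d. observations, so for $r\ge2$,

$$\mathbf C(W_{k_1},\dots,W_{k_r})=k_1\cdots k_r\,(np)^{1-r/2}\,p^{-1}\mathbf C(U_{k_1,1},\dots,U_{k_r,1}).$$

For $r=2$ this tends to $k_1k_2\sigma_{k_1k_2}$ by Proposition 5.1. For $r\ge3$ it tends to 0 by (4). The method of moments gives convergence of all finite-dimensional distributions to those of $\{G_k\}$, which is the assertion. □

**8. Concluding comments.**

1. In the notation of [2], Step 2 of Proposition 4.1 shows that

   $$\#(\Pi_0\vee\Pi)+\#(\Pi_1\vee\Pi)\le k+2-r$$

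   whenever one part of $\Pi_0\vee\Pi$ meets all $r$ parts of $\Pi_0\vee\Pi_1$. This is inequality (44) of [2], which is shown there to fail in general. For $r\le2$ our condition follows from connectedness, and the bound agrees with Proposition 3.1 of [2]. Linearization removes the need to consider the partitions that violate the condition.

2. Section 9 of [2] asks whether the central limit theorem survives when the sample mean is subtracted from the data. This replaces $Y$ by $\tilde Y=Y-\Delta$, where

   $$\Delta(i,j)=n^{-2}\sum_{a,c=1}^nB(i,j)Z_i^{(a)}Z_j^{(c)}.$$

   The answer is yes: *Theorem 2.4 holds with $\tilde Y$ in place of $Y$ throughout.* To prove it, expand $(Y-\Delta)^k$. It suffices to show that the trace of a product of $q\ge1$ factors $\Delta$ and $k-q$ factors $Y$ has variance $O(pb/n^2)$.

   Put $h=k+q$. The trace equals $n^{-h}\sum_{w\in[n]^h}T'_w$, where $T'_w$ is described by a $k$-gon as before, except that the two ends of each $\Delta$-side carry their own letters. Consider a pair $w,w'$ with a common letter and $s$ distinct letters.

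   If $s=2h-1$, then some letter on a $\Delta$-side of $w$ occurs only once in the pair. Since $\mathbf EZ_0=0$, we get $\mathbf ET'_w=\mathbf ET'_wT'_{w'}=0$, and the covariance vanishes.

   If $s\le2h-2$, expand as in Step 1, and then identify the two letters on each of the $2q$ $\Delta$-sides. This leaves $s'\ge s-2q$ classes of letters. Each side and each part of $\Pi$ belongs to a single class, and some class occurs in both polygons. Steps 2 and 3 therefore apply with classes in place of letters, and give

   $$\operatorname{Cov}(T'_w,T'_{w'})=O(pb^{2k-s'-1})=O(pb^{2h-s-1}).$$

   The sum (5), with $h$ in place of $k$, completes the proof.

3. As in [2], each trace is centered at its own expectation. We make no claim that this expectation can be replaced by $pR_0^{(k)}$ on the scale of the fluctuations.
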